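\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\Rd}{\mathcal{R}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title{\textbf{Calder\'on--Zygmund estimates for stochastic elliptic systems\\
via one weighted energy estimate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
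For elliptic systems with stationary random coefficients on bounded Lipschitz
or regular SKT domains, we give a short proof of the quenched, annealed and
weighted Calder\'on--Zygmund estimates of Wang and Xu. All of them follow by
extrapolation from one weighted $L^2$ estimate. That estimate comes from a
duality identity and a single absorption, in which the correctors are used at
one scale only. The proof needs no two-scale expansion, no large-scale
regularity theory and no good-$\lambda$ argument, and it is the same for
Dirichlet and Neumann conditions.

\smallskip\noindent
\textbf{Key words:} Calder\'on--Zygmund estimates; stochastic homogenization;
Muckenhoupt weights; extrapolation; Lipschitz domains.
\end{abstract}

\section{Introduction}

\subsection{Motivation and basic ideas}

Above a random length scale, an elliptic operator with stationary coefficients
inherits the $W^{1,p}$ regularity of its homogenized operator. Statements of
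this kind are a standard tool for estimating homogenization errors and
fluctuations. For boundary value problems on nonsmooth domains they were
established by L.~Wang and Q.~Xu \cite{WX}. The purpose of this paper is to
prove their Calder\'on--Zygmund theorem by a much shorter route.

Let $a$ be a random coefficient field on $\R^d$, $d\ge2$, and let
$\langle\cdot\rangle$ denote the expectation. We treat systems but use scalar
notation. For some $\lambda\in(0,1)$ we assume
\begin{equation}\label{a1}
\xi\cdot a(x)\xi\ge\lambda|\xi|^2,\qquad |a(x)\xi|\le\lambda^{-1}|\xi|
\qquad\text{for all }x,\xi .
\end{equation}
As in \cite{WX}, the law of $a$ is invariant under translations, every
functional $F$ of $a$ obeys the spectral gap inequality
\begin{equation}\label{a2}
\big\langle(F-\langle F\rangle)^2\big\rangle\le\lambda_1
\Big\langle\int_{\R^d}\Big(\fint_{B_1(x)}\Big|\frac{\partial F}{\partial a}\Big|\Big)^2dx\Big\rangle ,
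\end{equation}
and, for some H\"older exponent $\alpha_0>0$,
\begin{equation}\label{a3}
\big\langle\|a\|_{C^{0,\alpha_0}(B_1)}^\beta\big\rangle\le\lambda_2(\beta)
\qquad\text{for all }1\le\beta<\infty .
\end{equation}

\begin{definition}[domains]\label{def:dom}
A bounded domain $\Omega\subset\R^d$ is \emph{Lipschitz} (or $C^1$) if, near
each boundary point, it is the region above the graph of a Lipschitz (or $C^1$)
function. The \emph{regular SKT} domains of \cite{HMT} include the $C^1$
domains. We use only two of their defining properties: they are Reifenberg flat
with a constant that tends to zero with the scale, and their boundary is
Ahlfors regular. The \emph{character} of $\Omega$ means its Lipschitz character
in the first case, and its modulus of flatness and Ahlfors constant in the
second.
\end{definition}

\begin{definition}[$A_q$ weights]
For $1<q<\infty$, a weight $\omega$ on $\R^d$ belongs to $A_q$ if
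\[
[\omega]_{A_q}:=\sup_{B\text{ ball}}\Big(\fint_B\omega\Big)
\Big(\fint_B\omega^{-1/(q-1)}\Big)^{q-1}<\infty .
\]
\end{definition}

Put $a^\eps=a(\cdot/\eps)$. We study
$-\nabla\cdot a^\eps\nabla u_\eps=\nabla\cdot f$ in $\Omega$, with either
$u_\eps=0$ or $n\cdot(a^\eps\nabla u_\eps+f)=0$ on $\partial\Omega$. Let
$V=H_0^1(\Omega)$ in the first case and $V=H^1(\Omega)$ in the second. Both
problems then read
\begin{equation}\label{pde}
u_\eps\in V,\qquad
\int_\Omega a^\eps\nabla u_\eps\cdot\nabla\varphi=-\int_\Omega f\cdot\nabla\varphi
\qquad\text{for all }\varphi\in V .
\end{equation}

Our starting point is that exponents, weights and stochastic moments need not be
treated separately. By extrapolation, it suffices to bound local averages of
$\nabla u_\eps$ in weighted $L^2$ spaces, one realization at a time. Fubini's
theorem moves the averaging from $\nabla u_\eps$ to the weight. We are left with
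\[
\int_\Omega|\nabla u_\eps|^2w\lesssim\int_\Omega|f|^2w
\]
for weights $w$ that are almost constant on balls of a random radius
$\rho(x)\gg\eps$.

To prove this, take $h=w\nabla u_\eps$ and $\tau\sim1/\rho$. Let $\bar a$ be the
homogenized matrix, and solve in $V$ the two adjoint problems
\[
\tau^2z-\nabla\cdot(a^\eps)^*\nabla z=-\nabla\cdot h,\qquad
-\nabla\cdot\bar a^*\nabla\bar z=\tau^2z .
\]
The first is controlled by an energy estimate, because the massive term absorbs
the derivative of the weight. The second has constant coefficients. Testing
gives
\begin{equation}\label{identity}
\int_\Omega|\nabla u_\eps|^2w=-\int_\Omega f\cdot\nabla(z+\bar z)
-\int_\Omega(a^\eps-\bar a)\nabla u_\eps\cdot\nabla\bar z .
\end{equation}
The field $(a^\eps-\bar a)\nabla u_\eps$ has small averages at scale $\rho$,
while $\nabla\bar z$ is regular at that scale. Hence the last term can be
absorbed into the left-hand side.

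\subsection{Main results and relation to previous works}

Let $R_0\ge1$ be the diameter of $\Omega$. Given a random field $\chi_*\ge1$,
set $U_r(x)=\Omega\cap B_r(x)$, $U_*(x)=U_{\eps\chi_*(x/\eps)}(x)$ and, for
$x\in\Omega$,
\[
\Av_\eps g(x)=\Big(\fint_{U_\eps(x)}|g|^2\Big)^{1/2},\qquad
\Av_*g(x)=\Big(\fint_{U_*(x)}|g|^2\Big)^{1/2}.
\]
For a random function $F$ we write
$\|F\|_{L^q_\omega L^p}=\big(\int\langle|F|^p\rangle^{q/p}\omega\,dx\big)^{1/q}$,
and we omit $\omega$ when $\omega=1$.

\begin{theorem}[Calder\'on--Zygmund estimates]\label{thm}
Let $a$ be stationary and satisfy \eqref{a1}--\eqref{a3}. There is a stationary,
$\frac18$-Lipschitz random field $\chi_*\ge1$, with
$\langle\chi_*^\beta\rangle\lesssim_{d,\lambda,\lambda_1,\lambda_2,\beta}1$ for
all $\beta<\infty$, such that the following holds. Let $\eps\in(0,1]$, let
$f\in L^2(\Omega)$ be possibly random, and let $u_\eps$ solve \eqref{pde} with
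either boundary condition.

\smallskip\noindent
\emph{(i)} Let $\Omega$ be a bounded Lipschitz domain and $a=a^*$. There is
$\theta>0$ such that, whenever $|\frac1p-\frac12|$ and $|\frac1q-\frac12|$ are
at most $\frac1{2d}+\theta$, and $\bar p>p$,
\begin{align}
\|\Av_*\nabla u_\eps\|_{L^p(\Omega)}&\lesssim\|\Av_*f\|_{L^p(\Omega)}
\qquad\text{almost surely},\label{A}\\
\|\Av_\eps\nabla u_\eps\|_{L^qL^p}&\lesssim\|\Av_\eps f\|_{L^qL^{\bar p}}.\label{B}
\end{align}
For scalar equations, these estimates hold for $\frac43-\theta<p,q<4+\theta$ if
$d=2$, and for $\frac32-\theta<p,q<3+\theta$ if $d\ge3$.

\smallskip\noindent
\emph{(ii)} Let $\Omega$ be a bounded regular SKT (or $C^1$) domain, with no
symmetry assumed. Then \eqref{A} and \eqref{B} hold for all $1<p,q<\infty$ and
$\bar p>p$. Moreover, for every $\omega\in A_q$,
\begin{align}
\|\Av_*\nabla u_\eps\|_{L^q_\omega L^p}&\lesssim\|\Av_*f\|_{L^q_\omega L^p},\label{C}\\
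\|\Av_\eps\nabla u_\eps\|_{L^q_\omega L^p}&\lesssim\|\Av_\eps f\|_{L^q_\omega L^{\bar p}}.\label{D}
\end{align}
The number $\theta$ depends only on $d$, $\lambda$ and the character of
$\Omega$. The multiplicative constants depend also on the exponents, on
$[\omega]_{A_q}$ and, in \eqref{B} and \eqref{D}, on $\lambda_1,\lambda_2$.
They are independent of $\eps$ and of the realization.
\end{theorem}

This is the main theorem of \cite{WX}. Their application of it to homogenization
errors is not discussed here. The dependence of $\theta$ on $\lambda$ is not
displayed in \cite{WX}, but it cannot be avoided: a linear change of variables
can bring the opening of a reentrant corner arbitrarily close to $2\pi$.

\begin{remark}
The theorem in \cite{WX} asserts \eqref{D} for some weight in $A_q$; we obtain
it for all of them. The weight chosen in their proof is comparable to
$(\delta+\eps)^{q-1}$, where $\delta=\dist(\cdot,\partial\Omega)$. The power
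$q-1$ is the endpoint excluded from $A_q$, so the $A_q$ constant of this weight
is unbounded as $\eps\to0$. For this particular family, \eqref{D} cannot be
uniform in $\eps$. Indeed, take $a=I$, $\Omega=B_1$ and
\[
\zeta=\frac{\ln_+\big(1/(2\delta+2\eps)\big)}{\ln(1/2\eps)},\qquad
f=\nabla(x_1\zeta),\qquad u_\eps=x_1(1-\zeta)\in H_0^1(\Omega).
\]
Then $\nabla u_\eps=e_1$ in $B_{1/2}$, whereas
$\Av_\eps f\lesssim[(\delta+\eps)\ln(1/\eps)]^{-1}$. The $q$th power of the
right-hand side of \eqref{D} is therefore $O(\ln^{1-q}(1/\eps))$.
\end{remark}

Quenched estimates go back to Armstrong and Daniel \cite{AD} and to Gloria,
Neukamm and Otto \cite{GNO}; for smooth domains see \cite[Chapter 7]{AKM}.
Annealed estimates on $\R^d$ are due to Duerinckx and Otto \cite{DO}, and a
weighted version appears in \cite{DFG}. These works build on large-scale
Lipschitz estimates. On rough domains, \cite{WX} instead compares the solution
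with a two-scale expansion on balls of every size above the minimal radius. It
then applies the real-variable method of Caffarelli--Peral and Shen
\cite{CP,Shen05,Shen20} several times: for interior, boundary, weighted and
annealed bounds in turn. Recent parabolic estimates and boundary regularity
results can be found in \cite{GX} and \cite{BFJR}.

The work closest to ours is that of Josien and Otto \cite{JO}. From it we take
the idea of separating scales by a massive term and treating the large scales as
a perturbation of the homogenized problem, as well as the commutator formula
\eqref{commutator}. Their argument, which \cite{WX24} adapts to $C^1$ domains,
uses a deterministic mass. Its error term loses stochastic integrability, and
the loss has to be repaired by interpolation. Our mass is random and varies in
space. The error is then small in the very norm being estimated, for each
realization, and we also obtain the lossless bounds \eqref{A} and \eqref{C}.

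In the periodic case, Shen \cite{Shen20} reduced weighted $L^2$ estimates to
constant coefficients by a good-$\lambda$ argument, and he pointed out their
connection with extrapolation. Lemma~\ref{lem:extra} is the method of Rubio de
Francia \cite{RdF}, in the limited range considered by Auscher and Martell
\cite{AM}. The notion of a Lipschitz minimal radius comes from \cite{GNO}.

Besides standard facts about weights and Sobolev spaces, we quote two results:
the growth bound for the whole-space correctors, which is also the input of
\cite{WX}, and the unweighted $W^{1,p}$ estimates for constant coefficients.

\subsection{Organization of the paper}

Section~\ref{sec:2} states the quoted results and defines $\chi_*$.
Section~\ref{sec:3} proves Theorem~\ref{thm}. The appendix derives two known
consequences of the constant-coefficient theory in the form that we need.

\subsection{Notations}

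\begin{enumerate}
\item The symbols $\lesssim$ and $\sim$ hide constants that may depend on $d$,
$\lambda$, the number of equations, the character of $\Omega$, the exponents and
any subscripts. Dependence on $[\omega]_{A_q}$ always means dependence on an
upper bound for it.
\item A ball $B$ has center $x_B$ and radius $r_B$, and $tB$ is its concentric
dilate. Cubes are dilated in the same way. We write
$\delta=\dist(\cdot,\partial\Omega)$, and repeated indices are summed.
\item Functions on $\Omega$, including gradients, are extended by zero. We put
$\|g\|_w=(\int_\Omega|g|^2w)^{1/2}$ and
$\osc(\Phi,B)=(\fint_B|\Phi-\fint_B\Phi|^2)^{1/2}$.
\item $M$ is the uncentered Hardy--Littlewood maximal operator in the variable
$x$, and $M_sg=(M|g|^s)^{1/s}$.
\end{enumerate}

\section{Preliminaries}\label{sec:2}

We need only the correctors of the adjoint field $a^*$.

\begin{lemma}[extended correctors]\label{lem:corr}
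There are a constant matrix $\bar a$ and a random field
$\Phi=(\phi_i,\sigma_{ijk})\in H^1_{\rm loc}(\R^d)$ with stationary gradient
such that
\begin{equation}\label{corr}
(a^*-\bar a^*)e_i=-a^*\nabla\phi_i+\nabla\cdot\sigma_i,\qquad
\sigma_{ijk}=-\sigma_{ikj},
\end{equation}
where $(\nabla\cdot\sigma_i)_j=\partial_k\sigma_{ijk}$. In particular,
$\nabla\cdot a^*(e_i+\nabla\phi_i)=0$. The matrix $\bar a$ satisfies \eqref{a1}
with a constant depending only on $\lambda$, and it is symmetric if $a$ is. For
all $1\le\beta<\infty$,
\begin{equation}\label{growth}
\big\langle|\Phi(x)-\Phi(0)|^\beta\big\rangle^{1/\beta}
\lesssim_{\lambda_1,\lambda_2,\beta}\ln^{1/2}(2+|x|).
\end{equation}
\end{lemma}

See \cite[Lemma 1]{GNO} and \cite[Proposition 4.1]{JO}, and also \cite{FN}. The
proof of \eqref{growth} in \cite{JO} uses Calder\'on--Zygmund estimates only in
Meyers' perturbative range, on the whole space. Assumptions \eqref{a2} and
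\eqref{a3} play no further role.

\begin{lemma}[minimal radius]\label{lem:radius}
There is a stationary, $\frac18$-Lipschitz field $\chi_*\ge1$ with
$\langle\chi_*^\beta\rangle\lesssim_{\lambda_1,\lambda_2,\beta}1$ for all
$\beta<\infty$, such that
\begin{equation}\label{good}
\osc(\Phi,B_R(x))^2\le R\qquad\text{whenever }R>\chi_*(x).
\end{equation}
\end{lemma}

\begin{proof}
Call a ball $B$ bad if $\osc(\Phi,B)^2>r_B$, and define
\[
\chi_*(x)=1\vee\sup\big\{r_B-\tfrac18|x-x_B|:\ B\text{ is bad}\big\}.
\]
Badness is an open condition on $(x_B,r_B)$, so $\chi_*$ is measurable. It is
stationary, it is $\frac18$-Lipschitz if finite, and it satisfies \eqref{good}.

If $\chi_*(0)>l\ge1$, then some bad ball has $r_B>l$ and $|x_B|<8r_B$. Choose
$R=2^n\in[9r_B,18r_B)$. Then $B\subset B_R(0)$, and hence
$\osc(\Phi,B_R(0))^2\gtrsim R$. By \eqref{growth} and Markov's inequality, the
probability that $\chi_*(0)>l$ is
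$\lesssim_\beta\sum_{2^n>l}(n2^{-n})^\beta\lesssim_\beta l^{-\beta/2}$ for every
$\beta\geq1$.
\end{proof}

\begin{lemma}[weights \cite{AJ,Duo}]\label{lem:weights}
Let $1<p,q<\infty$ and $\omega\in A_q$. The following hold, with constants
depending only on $d$, $p$, $q$ and $[\omega]_{A_q}$.
\begin{enumerate}
\item[(a)] The weight $\omega$ is doubling, and $\omega\in A_{q-\gamma}$ for
some $\gamma>0$.
\item[(b)] The operator $M$ is bounded on $L^q(\R^d,\omega)$ and on
$L^q_\omega L^p$.
\end{enumerate}
\end{lemma}

The second bound in (b) is the weighted Fefferman--Stein inequality. It holds
over any probability space, as one sees from Fubini's theorem for $q=p$ and then
from \cite[Theorem 7.8]{Duo}.

\begin{lemma}[geometry]\label{lem:geom}
Let $\Omega$ be as in Definition~\ref{def:dom}, and let $B$ be a ball centered
in $\Omega$ with $r=r_B\le R_0$. Then
\begin{equation}\label{measure}
|B\cap\Omega|\gtrsim r^d,\qquad
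|\{x\in B\cap\Omega:\delta(x)<tr\}|\lesssim t\,r^d\quad(0<t<1).
\end{equation}
For each $\varphi\in V$ there is a constant $c$ such that $\zeta(\varphi-c)\in V$
for all $\zeta\in C_0^\infty(B)$ and
\begin{equation}\label{poincare}
\|\varphi-c\|_{L^p(B\cap\Omega)}\lesssim r^{1+\frac dp-\frac dt}
\|\nabla\varphi\|_{L^t(LB)}
\qquad\big(1<t\le p<\infty,\ \tfrac1t-\tfrac1p\le\tfrac1d\big).
\end{equation}
Here $L\ge1$ depends only on $d$ and the character of $\Omega$.
\end{lemma}

These facts are standard for NTA domains with Ahlfors regular boundary, a class
which contains both kinds of domains \cite{KT}. If $V=H_0^1(\Omega)$ and
$B\not\subset\Omega$, one takes $c=0$ and uses that $\R^d\setminus\Omega$ fills
a fixed fraction of $2B$. Otherwise $c$ is the mean of $\varphi$ over
$B\cap\Omega$, and \eqref{poincare} is the Sobolev--Poincar\'e inequality of a
uniform domain \cite{BS,HK}.

For $h\in L^2(\Omega)$, define $Th=\nabla\bar z$, where $\bar z\in V$ solves
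\[
\int_\Omega\bar a^*\nabla\bar z\cdot\nabla\varphi=\int_\Omega h\cdot\nabla\varphi
\qquad\text{for all }\varphi\in V .
\]
The adjoint $T^*$ is the same operator with $\bar a$ in place of $\bar a^*$.
Apart from Lemma~\ref{lem:geom}, the domain enters only through a number
$\vartheta\in(0,1]$ for which
\begin{equation}\label{H}
\|Th\|_{L^p(\Omega)}\lesssim_p\|h\|_{L^p(\Omega)}
\qquad\text{whenever }\Big|\frac1p-\frac12\Big|<\frac\vartheta2 .
\end{equation}

\begin{lemma}[constant coefficients]\label{lem:const}
For either choice of $V$, estimate \eqref{H} holds
\begin{enumerate}
\item[(a)] for some $\vartheta>1/d$, if $\Omega$ is Lipschitz and
$\bar a=\bar a^*$;
\item[(b)] for some $\vartheta>1/3$, if in addition the equation is scalar;
\item[(c)] for $\vartheta=1$, if $\Omega$ is a regular SKT (or $C^1$) domain.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (c) is the $W^{1,p}$ theory for Reifenberg flat domains: see \cite{BW,DK11}
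for the Dirichlet problem and \cite[Corollary 2.5]{DK12} for the Neumann
problem. Part (b) is in \cite{JK,Shen05} and \cite{Geng}, respectively. For the
Dirichlet problem, (a) is \cite[Theorem 3.1]{GSS}.

For Neumann systems, \cite{Geng} reduces (a) to the weak reverse H\"older
inequality with exponent $\frac{2d}{d-1}$, which is self-improving, for local
solutions $\bar z$ with zero conormal data. This inequality is verified just as
its Dirichlet counterpart in \cite[Section 3]{GSS}. In boundary cylinders $D_t$
of size $t\in(1,2)$, the embedding of \cite[Remark 9.3]{KLS} and the $L^2$
estimate for the nontangential maximal function $(\nabla\bar z)^*$
\cite{Gao}, \cite[Chapter 8]{Shen18} give
\[
\|\nabla\bar z\|_{L^{2d/(d-1)}(D_t)}\lesssim\|(\nabla\bar z)^*\|_{L^2(\partial D_t)}
\lesssim\|\nabla\bar z\|_{L^2(\partial D_t\cap\Omega)} .
\]
It remains to square and integrate in $t$.
\end{proof}

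We use \eqref{H} through the next lemma, which is proved in the appendix.

\begin{lemma}[local and weighted bounds for constant coefficients]\label{lem:cons}
Assume \eqref{H}.
\begin{enumerate}
\item[(a)] Let $B$ be centered in $\Omega$ with $r=r_B\le R_0$. Suppose that
$\bar z\in V$ and $g\in L^2(\Omega)$ satisfy
\begin{equation}\label{barz}
\int_\Omega\bar a^*\nabla\bar z\cdot\nabla\varphi=\int_\Omega g\varphi
\end{equation}
for all $\varphi\in V$ vanishing outside $2B$. If
$|\frac1p-\frac12|<\frac\vartheta2$, $1<t\le p$ and
$\frac1t-\frac1p\le\frac1d$, then
\begin{equation}\label{local}
\Big(\fint_B|\nabla\bar z|^p\Big)^{1/p}\lesssim
\Big(\fint_{2B}|\nabla\bar z|^t+|rg|^t\Big)^{1/t}.
\end{equation}
\item[(b)] For every $v\in A_2$ and $h\in L^2(\Omega)$, we have
$\|Th\|_{v^\vartheta}\lesssim_{[v]_{A_2}}\|h\|_{v^\vartheta}$.
\end{enumerate}
\end{lemma}

\section{Calder\'on--Zygmund estimates}\label{sec:3}

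Throughout this section we assume \eqref{H}, and constants may depend on
$\vartheta$ and on the constants in \eqref{H}. We write $u=u_\eps$,
$\chi=\chi_*(\cdot/\eps)$ and $\Phi_\eps=\eps\Phi(\cdot/\eps)$. Thus
\eqref{corr} holds for $a^\eps$ and $\Phi_\eps$. In the first two subsections we
fix a realization for which \eqref{corr} holds and $\chi_*$ is finite.

\subsection{The basic ingredient}

Homogenization enters only through the following estimate on a single ball.

\begin{lemma}[smallness of the commutator]\label{lem:comm}
For every $\nu\in(0,1)$ there are $\kappa\in(0,1)$ and $C_\nu$ with the following
property. Let $B$ be centered in $\Omega$, with $r=r_B\le R_0$ and
$\osc(\Phi_\eps,2B)\le\kappa r$. Let $\zeta$ be a Lipschitz function that
vanishes outside $B$ and satisfies $|\zeta|+r|\nabla\zeta|\le1$. If
$\bar z\in V$ satisfies \eqref{barz} for all $\varphi\in V$, then
\[
\Big|\int_\Omega\zeta\,(a^\eps-\bar a)\nabla u\cdot\nabla\bar z\Big|
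\le\big(\nu\|\nabla u\|_{L^2(2B)}+C_\nu\|f\|_{L^2(2B)}\big)
\|(\nabla\bar z,rg)\|_{L^2(2B)} .
\]
\end{lemma}

\begin{proof}
After a dilation, assume $r=1$ and $\|(\nabla\bar z,g)\|_{L^2(2B)}=1$. We denote
the rescaled coefficient and correctors by $a$ and $\Phi=(\phi,\sigma)$, and we
subtract from $\Phi$ its mean over $2B$. Then
\begin{equation}\label{small}
\|\Phi\|_{L^2(2B)}\lesssim\kappa,\qquad\|\nabla\phi\|_{L^2(\frac32B)}\lesssim1 .
\end{equation}
The second bound is Caccioppoli's inequality for the $a^*$-harmonic functions
$x_i+\phi_i$.

\step1 \emph{Approximate $X=\zeta\nabla\bar z$ by a test field.}
Let $0<t<\frac14$ and $\eta=\min\{1,(\delta/t-1)_+\}$ in $\Omega$. Put
$\alpha=\vartheta/(2d)$. By \eqref{local}, $\|X\|_{L^p}\lesssim1$ for
$\frac1p=\frac12-\alpha$. H\"older's inequality and \eqref{measure} then give
$\|(1-\eta)X\|_{L^2}\lesssim t^\alpha$. The interior $H^2$ estimate for $\bar z$
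gives $\|\nabla(\eta X)\|_{L^2(\R^d)}\lesssim1/t$. Let $\xi$ be the mollification
of $\eta X$ at scale $t^2$, so that $\|\xi-\eta X\|_{L^2}\lesssim t$. Then
\begin{equation}\label{xi}
\xi\in C_0^\infty(\Omega\cap\tfrac32B),\qquad
\|X-\xi\|_{L^2}\lesssim t^\alpha,\qquad\|\xi\|_{C^1}\le C(t).
\end{equation}

\step2 \emph{Test the commutator with $\xi$.}
By \eqref{corr},
\[
\int(a-\bar a)\nabla u\cdot\xi
=-\int\xi_i\,a\nabla u\cdot\nabla\phi_i+\int\xi_i\,\partial_ju\,\partial_k\sigma_{ijk}.
\]
In the first term use \eqref{pde} with $\varphi=\xi_i\phi_i\in H_0^1(\Omega)$. In
the second integrate by parts and use the skew-symmetry of $\sigma_i$. This
yields
\begin{equation}\label{commutator}
\int(a-\bar a)\nabla u\cdot\xi
=\int f\cdot\nabla(\xi_i\phi_i)+\int(\phi_ia+\sigma_i)\nabla u\cdot\nabla\xi_i .
\end{equation}
From \eqref{small}--\eqref{commutator} we obtain
\[
\Big|\int(a-\bar a)\nabla u\cdot X\Big|\lesssim
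\big(t^\alpha+C(t)\kappa\big)\|\nabla u\|_{L^2(2B)}+C(t)\|f\|_{L^2(2B)} .
\]
Choose first $t$ and then $\kappa$ small.
\end{proof}

\subsection{Quenched estimates}

\begin{proposition}\label{prop:L2}
For every $v\in A_2$,
\begin{equation}\label{L2}
\|\Av_*\nabla u\|_{v^\vartheta}\lesssim_{[v]_{A_2}}\|\Av_*f\|_{v^\vartheta}.
\end{equation}
\end{proposition}

In the next two lemmas, $\rho:\R^d\to[\eps,R_0]$ is any $\frac18$-Lipschitz
function and $B^x=B_{\rho(x)}(x)$. Note that
$\frac34\rho(x)\le\rho\le\frac54\rho(x)$ on $2B^x$.

\begin{lemma}[weighted energy estimate]\label{lem:energy}
For every $\Lambda\ge1$ there is $\kappa>0$ with the following property. Let
$w>0$ be locally Lipschitz on $\R^d$, and suppose that
\begin{gather}
|\nabla w|\le\Lambda w/\rho,\qquad
\|Th\|_{1/w}\le\Lambda\|h\|_{1/w}\quad\text{for all }h\in L^2(\Omega),\label{w}\\
\osc(\Phi_\eps,2B^x)\le\kappa\rho(x)\quad\text{for all }x\in\Omega
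\text{ with }\rho(x)<R_0 .\label{kappa}
\end{gather}
Then $\|\nabla u\|_w\lesssim_\Lambda\|f\|_w$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\Lambda$. By \eqref{w}, $w\sim w(x)$ on
$2B^x$. If $\rho(x)=R_0$ for some $x\in\Omega$, then $\Omega\subset B^x$, and the
claim is the ordinary energy estimate. So assume $\rho<R_0$ in $\Omega$. Put
$h=w\nabla u$, and note that $\|h\|_{1/w}=\|\nabla u\|_w<\infty$.

\step1 \emph{The two adjoint problems.}
Let $\tau=\Lambda/(\lambda^2\rho)$, and let $z\in V$ solve
\begin{equation}\label{massive}
\int_\Omega\tau^2z\varphi+(a^\eps)^*\nabla z\cdot\nabla\varphi
=\int_\Omega h\cdot\nabla\varphi\qquad\text{for all }\varphi\in V .
\end{equation}
Take $\varphi=z/w$. Since $|\nabla(1/w)|\le\lambda^2\tau/w$, we get
\[
\|\tau z\|_{1/w}^2+\lambda\|\nabla z\|_{1/w}^2\le\|h\|_{1/w}\|\nabla z\|_{1/w}
+\big(\lambda^2\|h\|_{1/w}+\lambda\|\nabla z\|_{1/w}\big)\|\tau z\|_{1/w}.
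\]
Young's inequality gives $\|(\tau z,\nabla z)\|_{1/w}\lesssim\|h\|_{1/w}$.

Define $\bar z\in V$ by $\nabla\bar z=T(h-(a^\eps)^*\nabla z)$. By
\eqref{massive}, $\bar z$ satisfies \eqref{barz} with $g=\tau^2z$ for all
$\varphi\in V$. The second bound in \eqref{w} and the relation
$\rho\tau\sim1$ now give
\begin{equation}\label{adjoint}
\|(\nabla z,\nabla\bar z,\rho g)\|_{1/w}\lesssim\|\nabla u\|_w .
\end{equation}

\step2 \emph{The duality identity.}
Take $\varphi=u$ in \eqref{massive} and \eqref{barz}, and then
$\varphi=z+\bar z$ in \eqref{pde}. We find
\[
\|\nabla u\|_w^2=\int_\Omega a^\eps\nabla u\cdot\nabla z+\bar a\nabla u\cdot\nabla\bar z
=-\int_\Omega f\cdot\nabla(z+\bar z)-\int_\Omega(a^\eps-\bar a)\nabla u\cdot\nabla\bar z ,
\]
which is \eqref{identity}.

\step3 \emph{Absorption.}
Choose points $x_j\in\Omega$ such that, with $B_j=B^{x_j}$, the balls
$\frac18B_j$ form a maximal disjoint family. Since $\rho$ is
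$\frac18$-Lipschitz, the balls $\frac12B_j$ cover $\Omega$ and the balls $2B_j$
have bounded overlap. Hence there is a Lipschitz partition of unity
$\{\zeta_j\}$ on $\Omega$ such that $\zeta_j$ vanishes outside $B_j$ and
$|\zeta_j|+\rho(x_j)|\nabla\zeta_j|\lesssim1$.

Given $\nu$, take $\kappa$ from Lemma~\ref{lem:comm} and apply that lemma on
each $B_j$. On $2B_j$ we have $w\sim w(x_j)$ and $\rho\sim\rho(x_j)$. Summing
over $j$ with the Cauchy--Schwarz inequality therefore gives
\[
\Big|\int_\Omega(a^\eps-\bar a)\nabla u\cdot\nabla\bar z\Big|\lesssim
\big(\nu\|\nabla u\|_w+C_\nu\|f\|_w\big)\|(\nabla\bar z,\rho g)\|_{1/w}.
\]
Together with Step 2 and \eqref{adjoint}, this shows that
$\|\nabla u\|_w^2\lesssim(\nu\|\nabla u\|_w+(1+C_\nu)\|f\|_w)\|\nabla u\|_w$.
The implicit constant does not depend on $\nu$, so a small $\nu=\nu(\Lambda)$
finishes the proof.
\end{proof}

\begin{lemma}[averaging a weight]\label{lem:avg}
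For $v\in A_2$, let
$\tilde v(x)=\rho(x)^{-d}\int_{\R^d}(2-|x-y|/\rho(x))_+\,v(y)\,dy$. Then
\[
\tilde v(x)\sim\fint_{B^x}v,\qquad|\nabla\tilde v|\lesssim\tilde v/\rho,\qquad
[\tilde v]_{A_2}\lesssim1,
\]
with constants depending only on $d$ and $[v]_{A_2}$.
\end{lemma}

\begin{proof}
Both $\tilde v(x)$ and $\rho(x)|\nabla\tilde v(x)|$ are $\lesssim\fint_{2B^x}v$,
and $\tilde v(x)\gtrsim\fint_{B^x}v$. The first two claims follow by doubling.

Let $B=B_R(x)$. If $R\le\rho(x)$, then $\tilde v\sim\tilde v(x)$ on $B$, so the
$A_2$ condition holds on $B$. If $R>\rho(x)$, then $B^y\subset3B$ for $y\in B$.
As $\rho\sim\rho(y)$ on $B^y$, Fubini's theorem gives
$\int_B(\fint_{B^y}g)\,dy\lesssim\int_{3B}g$ for every $g\ge0$. Apply this to
$g=v$ and to $g=v^{-1}$, using
$\tilde v(y)^{-1}\lesssim\fint_{B^y}v^{-1}$. We obtain
$\fint_B\tilde v\fint_B\tilde v^{-1}\lesssim\fint_{3B}v\fint_{3B}v^{-1}\le[v]_{A_2}$.
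\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:L2}}]
For $K\ge1$, let
\[
r_*=\min\{\eps\chi,R_0\},\qquad\rho=\min\{\eps(\chi+K),R_0\},\qquad
w=\tilde v^{\,\vartheta}.
\]
Both radii are $\frac18$-Lipschitz, and $r_*\le\rho\le(K+1)r_*$.

\step1 \emph{Choice of $K$.}
By Lemma~\ref{lem:avg}, and Lemma~\ref{lem:cons}(b) applied to the weight
$1/\tilde v$, condition \eqref{w} holds with a constant $\Lambda$ that depends
on $[v]_{A_2}$ but not on $K$. Let $\kappa$ be the corresponding number in
Lemma~\ref{lem:energy}. If $\rho(x)<R_0$, then \eqref{good} gives
\[
\osc(\Phi_\eps,2B^x)^2\le2\eps\rho(x)\le2\rho(x)^2/K .
\]
So \eqref{kappa} holds for $K=\max\{1,2/\kappa^2\}$, and
$\|\nabla u\|_w\lesssim\|f\|_w$. From now on constants may depend on
$[v]_{A_2}$, and thus on $K$.

\step2 \emph{Equivalence of norms.}
It remains to show that $\|\Av_*g\|_{v^\vartheta}\sim\|g\|_w$ for every $g$. For
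$y\in\Omega$, let $E_y=\{x\in\Omega:|x-y|<r_*(x)\}$ and $B=2B^y$. Then
$U_{r_*(y)/2}(y)\subset E_y\subset B$, and $r_*\sim r_*(y)$ on $E_y$. Since
$U_*(x)=U_{r_*(x)}(x)$, we infer from \eqref{measure} that
$|U_*(x)|\sim|E_y|\sim|B|$ for $x\in E_y$. By Fubini's theorem,
\[
\|\Av_*g\|_{v^\vartheta}^2\sim\int_\Omega|g(y)|^2\Big(\fint_{E_y}v^\vartheta\Big)dy .
\]
Jensen's inequality and the $A_2$ condition give
\[
\Big(\fint_Bv\Big)^\vartheta\lesssim\Big(\fint_{E_y}v^{-1}\Big)^{-\vartheta}
\le\fint_{E_y}v^\vartheta\le\Big(\fint_{E_y}v\Big)^\vartheta
\lesssim\Big(\fint_Bv\Big)^\vartheta .
\]
Both ends are comparable to $w(y)$.
\end{proof}

\subsection{Annealed estimates}

No further use is made of the equation. We call $(p,q,\omega)$
\emph{admissible} if $|\frac1p-\frac12|<\frac\vartheta2$,
$|\frac1q-\frac12|<\frac\vartheta2$, and either $\omega=1$, or $\vartheta=1$ and
$\omega\in A_q$.

\begin{proposition}\label{prop:ann}
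If $(p,q,\omega)$ is admissible and $\bar p>p$, then \eqref{A}, \eqref{C} and
\eqref{D} hold.
\end{proposition}

\begin{lemma}[extrapolation]\label{lem:extra}
Let $F,G\ge0$ be random functions on $\Omega$. Suppose that, almost surely,
$\|F\|_{v^\vartheta}\le C([v]_{A_2})\|G\|_{v^\vartheta}$ for all $v\in A_2$,
where $C(\cdot)$ is deterministic and increasing. Then
$\|F\|_{L^q_\omega L^p}\lesssim\|G\|_{L^q_\omega L^p}$ for all admissible
$(p,q,\omega)$. The constant depends only on $d$, $\vartheta$, $p$, $q$,
$[\omega]_{A_q}$ and $C(\cdot)$.
\end{lemma}

\begin{proof}
Let $X=L^q_\omega L^p$. Its dual for the pairing $\langle\int FH\rangle$ is
$X'=L^{q'}_{\omega'}L^{p'}$, where $\omega'=\omega^{1-q'}\in A_{q'}$. It suffices
to bound $\langle\int FH\rangle$ when $H\ge0$ and $\|G\|_X=\|H\|_{X'}=1$.

\step1 \emph{Factorization.}
If $\vartheta=1$, put $Y=X$, $G_1=G$ and $H_1=H$, and ignore the factors
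$G_0,H_0$ below. If $\vartheta<1$, define $p_1,q_1\in(1,\infty)$ by
$\frac1p=\frac{1-\vartheta}2+\frac\vartheta{p_1}$ and
$\frac1q=\frac{1-\vartheta}2+\frac\vartheta{q_1}$, and put $Y=L^{q_1}L^{p_1}$.
With $\bar G=\langle G^p\rangle^{1/p}$ and $0/0=0$, set
\[
G_0=(G/\bar G)^{p/2}\,\bar G^{q/2},\qquad G_1=(G/\bar G)^{p/p_1}\,\bar G^{q/q_1}.
\]
Define $H_0,H_1$ in the same way from the conjugate exponents. Then
\[
G=G_0^{1-\vartheta}G_1^\vartheta,\quad H=H_0^{1-\vartheta}H_1^\vartheta,\quad
\Big\langle\int G_0^2\Big\rangle=\Big\langle\int H_0^2\Big\rangle
=\|G_1\|_Y=\|H_1\|_{Y'}=1 .
\]

\step2 \emph{Choice of the weight.}
By Lemma~\ref{lem:weights}, $M$ has norm at most some $N$ on $Y$ and on $Y'$.
Let $\Rd=\sum_{k\ge0}(2N)^{-k}M^k$. Then $G_1\le\Rd G_1$,
$\|\Rd G_1\|_Y\le2$ and $M\Rd G_1\le2N\Rd G_1$, and similarly for $H_1$.
Realizations for which $G$ or $H$ vanishes identically contribute nothing to
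$\langle\int FH\rangle$. For the others put
\[
v=\Rd H_1/\Rd G_1,\qquad S=\Rd G_1\,\Rd H_1 .
\]
On each ball, the mean of $\Rd G_1$ is at most $2N$ times its essential infimum,
and likewise for $\Rd H_1$. Hence $[v]_{A_2}\le4N^2$. Moreover,
\[
G^2v^\vartheta\le G_0^{2(1-\vartheta)}S^\vartheta,\qquad
H^2v^{-\vartheta}\le H_0^{2(1-\vartheta)}S^\vartheta,\qquad
\Big\langle\int S\Big\rangle\le4 .
\]
By the hypothesis and H\"older's inequality,
\[
\Big\langle\int FH\Big\rangle\le
C(4N^2)\big\langle\|G\|_{v^\vartheta}\|H\|_{v^{-\vartheta}}\big\rangle
\le4\,C(4N^2).\qedhere
\]
\end{proof}

\begin{lemma}[change of radius]\label{lem:change}
For $g\in L^2(\Omega)$ we have, pointwise in $\Omega$,
\[
\Av_\eps g\lesssim\chi^{d/2}\Av_*g,\qquad\Av_*g\lesssim\chi^d\,M(\Av_\eps g).
\]
\end{lemma}

\begin{proof}
The first bound holds because $U_\eps(x)\subset U_*(x)$ and
$|U_*(x)|\lesssim\chi(x)^d|U_\eps(x)|$. For the second, let $\{y_i\}$ be a maximal
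$\frac\eps2$-separated subset of $U_*(x)$, and let $D_i=U_{\eps/2}(y_i)$. These
sets cover $U_*(x)$, have bounded overlap and lie in $B_{2\eps\chi(x)}(x)$. Also
$|D_i|\sim\eps^d$, and $D_i\subset U_\eps(y)$ for all $y\in D_i$. Therefore
\[
\Av_*g(x)\lesssim\sum_i\eps^{-d/2}\|g\|_{L^2(D_i)}
\lesssim\sum_i\fint_{D_i}\Av_\eps g
\lesssim\eps^{-d}\int_{B_{2\eps\chi(x)}(x)}\Av_\eps g
\lesssim\chi(x)^dM(\Av_\eps g)(x).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:ann}}]
By Proposition~\ref{prop:L2}, Lemma~\ref{lem:extra} applies to
$F=\Av_*\nabla u$ and $G=\Av_*f$. This gives \eqref{C}. Applying the same lemma
to a single realization, with $q=p$ and $\omega=1$, gives \eqref{A}.

For \eqref{D} we may assume $\bar p<\infty$. Choose $\tilde p\in(p,\bar p)$ such
that $(\tilde p,q,\omega)$ is admissible. All moments of $\chi(x)$ are bounded
uniformly in $x$. So Lemma~\ref{lem:change}, H\"older's inequality in
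probability and \eqref{C} yield
\[
\|\Av_\eps\nabla u\|_{L^q_\omega L^p}
\lesssim\|\Av_*\nabla u\|_{L^q_\omega L^{\tilde p}}
\lesssim\|\Av_*f\|_{L^q_\omega L^{\tilde p}}
\lesssim\|M(\Av_\eps f)\|_{L^q_\omega L^{\bar p}} .
\]
Lemma~\ref{lem:weights}(b) removes the maximal operator.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm}}]
Take $\chi_*$ from Lemma~\ref{lem:radius} and $\vartheta$ from
Lemma~\ref{lem:const}. In case (ii) we have $\vartheta=1$, so all
$p,q\in(1,\infty)$ and all $\omega\in A_q$ are admissible. In case (i) we have
$\vartheta>1/d$, and $\vartheta>\max\{1/d,1/3\}$ for scalar equations. Thus the
stated ranges, with $\omega=1$, are admissible if $\theta$ is small. Now apply
Proposition~\ref{prop:ann}, noting that \eqref{B} is \eqref{D} with $\omega=1$.
\end{proof}

\section{Appendix}

Here we prove Lemma~\ref{lem:cons}, which concerns constant coefficients only.
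Part (a) is the usual cut-off argument. Part (b) is known in substance
\cite{Shen05,AM}. We include a proof, by the stopping time of Lerner
\cite{Lerner}, to make clear that the constant depends on $v$ only through
$[v]_{A_2}$.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:cons}(a)}]
By scaling and covering with smaller balls, it suffices to assume that $r=1$ and
that \eqref{barz} holds for test functions vanishing outside $B$, and to show
\[
\|\nabla\bar z\|_{L^p(\frac12B)}\lesssim\|\nabla\bar z\|_{L^t(LB)}+\|g\|_{L^t(B)} .
\]
Let $\zeta\in C_0^\infty(B)$ equal $1$ on $\frac12B$. Given a bounded $h$, let
$\varphi\in V$ satisfy $\nabla\varphi=T^*h$. By \eqref{H} and duality,
$\|\nabla\varphi\|_{L^{p'}}\lesssim\|h\|_{L^{p'}}$. Let $c$ and $c'$ be the
constants that Lemma~\ref{lem:geom} assigns to $\bar z$ and $\varphi$. Test the
equation of $\varphi$ with $\zeta(\bar z-c)$, and \eqref{barz} with
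$\zeta(\varphi-c')$. This gives
\[
\int_\Omega h\cdot\nabla\big(\zeta(\bar z-c)\big)
=\int_\Omega(\bar z-c)\,\bar a^*\nabla\zeta\cdot\nabla\varphi
+\int_\Omega\big(g\zeta-\bar a^*\nabla\bar z\cdot\nabla\zeta\big)(\varphi-c').
\]
By \eqref{poincare}, we have
$\|\bar z-c\|_{L^p(B\cap\Omega)}\lesssim\|\nabla\bar z\|_{L^t(LB)}$ and
$\|\varphi-c'\|_{L^{t'}(B\cap\Omega)}\lesssim\|\nabla\varphi\|_{L^{p'}}$. The
right-hand side above is therefore
$\lesssim(\|\nabla\bar z\|_{L^t(LB)}+\|g\|_{L^t(B)})\|h\|_{L^{p'}}$, and the
claim follows by duality.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:cons}(b)}]
By Jensen's inequality,
$[v^{\pm\vartheta}]_{A_{1+\vartheta}}\le[v]_{A_2}^\vartheta$. So
Lemma~\ref{lem:weights} provides $s$ with $1<2/s<1+\vartheta$ such that $M_s$ is
bounded on $L^2(v^\vartheta)$ and on $L^2(v^{-\vartheta})$. Both $s$ and the
bounds depend on $v$ only through $[v]_{A_2}$, and both $s$ and $s'$ lie in the
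range of \eqref{H}. By duality it suffices to prove
\begin{equation}\label{bilinear}
\int|Th|\,|k|\lesssim\int M_sh\,M_sk\qquad\text{for }h,k\in L^2(\Omega).
\end{equation}
By truncation we may assume that $h$ is bounded. For a cube $Q$ of side at most
$2R_0$, write
\[
(g)_{s,Q}=\Big(\fint_Q|g|^s\Big)^{1/s},\qquad h_Q=h1_{3Q},\qquad
I(Q)=\int_Q|Th_Q|\,|k| .
\]

\step1 \emph{We find disjoint dyadic subcubes $P_j\subset Q$ such that}
\begin{equation}\label{stop}
\sum_j|P_j|\le\frac{|Q|}2,\qquad
I(Q)\le C|Q|\,(h)_{s,3Q}\,(k)_{s,Q}+\sum_jI(P_j).
\end{equation}
We may normalize $(h)_{s,3Q}=1$. By \eqref{H}, the function
$\Psi=|h_Q|^s+|Th_Q|^s$ satisfies $\int\Psi\lesssim|Q|$. Let $P_j$ be the maximal
dyadic subcubes $P\subset Q$ with $\fint_{3P}\Psi>A$. For a large constant $A$,
the weak type bound for $M$ gives $\sum_j|P_j|\le|Q|/2$. By maximality
$\fint_{3P_j}\Psi\le2^dA$, and by Lebesgue's theorem $\Psi\le A$ a.e.\ in
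$Q\setminus\bigcup_jP_j$.

Since $h_Q-h_{P_j}$ vanishes in $3P_j$, the field $G_j=T(h_Q-h_{P_j})$ is the
gradient of a solution of \eqref{barz} in $3P_j$ with $g=0$. Cover
$P_j\cap\Omega$ by boundedly many small balls and apply \eqref{local} at most
$d$ times on each. With \eqref{H}, this gives
\[
(G_j)_{s',P_j}\lesssim(G_j)_{s,3P_j}\lesssim(Th_Q)_{s,3P_j}+(h)_{s,3P_j}\lesssim1 .
\]
Consequently,
\[
I(Q)\le C\int_{Q\setminus\bigcup_jP_j}|k|+C\sum_j|P_j|\,(k)_{s,P_j}+\sum_jI(P_j),
\]
and \eqref{stop} follows from H\"older's inequality.

\step2 \emph{Iteration.}
Iterate \eqref{stop}, starting from a cube $Q_0\supset\Omega$ of side $2R_0$.
The $L^2$ bound for $T$ gives
$I(P)\lesssim\|h\|_{L^\infty}|P|^{1/2}\|k\|_{L^2(P)}$. Hence the cubes of the
$n$th generation contribute
$\lesssim\|h\|_{L^\infty}(2^{-n}|Q_0|)^{1/2}\|k\|_{L^2}$, which tends to zero.
For each cube $Q$ that occurs, let $E_Q=Q\setminus\bigcup_jP_j$. These sets are
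pairwise disjoint and $|E_Q|\ge|Q|/2$. Therefore
\[
I(Q_0)\lesssim\sum_Q|Q|\,(h)_{s,3Q}\,(k)_{s,Q}
\lesssim\sum_Q\int_{E_Q}M_sh\,M_sk\le\int M_sh\,M_sk ,
\]
which is \eqref{bilinear}.
\end{proof}

\end{document}
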